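\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\newcommand{\bbR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mf}{\mathfrak}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Lifting the Derivative of a Cocycle]{Lifting the Derivative of a Measurable Cocycle to an Isomorphism of Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two simply connected nilpotent Lie groups are isomorphic if some quasi-isometry between them coarsely respects the derived series, the lower central series, or any other normal series with abelian quotients. There is no hypothesis on the groups or on the quasi-isometry constants. We also prove the corresponding statement for $L^p$ measure equivalence, with $p$ depending only on the dimension. In that setting Cantrell's derivative of the cocycle is induced by an isomorphism of the Mal'cev completions. The main tool is a way of averaging a Maurer--Cartan form along an abelian layer that preserves the Maurer--Cartan equation. We do not settle the quasi-isometric classification without the hypothesis on the series.
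\end{abstract}

\maketitle

\section{Introduction}

The large scale classification of nilpotent groups begins with the following theorem.

\begin{theorem}[Pansu \cite{Pansu83,Pansu89}]\label{t:Pansu}
The associated Carnot group of a simply connected nilpotent Lie group is a quasi-isometry invariant.
\end{theorem}

It is conjectured that the group itself is an invariant \cite[Conjecture 19.114]{Cornulier}. Some groups with the same Carnot group can be told apart by their Betti numbers \cite{Shalom}, their cohomology algebras \cite{Sauer,GK,AY}, or their Dehn functions \cite{LPT}. These arguments compare invariants and do not produce an isomorphism.

Austin \cite{Austin} showed that the asymptotic cone is already determined, up to bi-Lipschitz equivalence, by integrable measure equivalence (IME). Cantrell then obtained the isomorphism of Carnot groups directly from the coupling.

\begin{theorem}[Cantrell \cite{Cantrell}]\label{t:Cantrell}
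The rescalings of the cocycle of an ergodic integrable coupling of finitely generated nilpotent groups converge in measure to an isomorphism $\Phi:G_\infty\to H_\infty$ of the associated Carnot groups.
\end{theorem}

Nothing more is true under $L^1$ integrability. Delabie, Llosa Isenrich and Tessera \cite{DLT} proved that nilpotent groups with isomorphic Carnot groups are $L^p$ measure equivalent for some $p>1$. They ask whether, for non-isomorphic groups, the set of such $p$ is always bounded. A positive answer would imply the conjecture. They give one for a family of central products, and L\'opez Neumann and Paucar \cite{LNP} obtain further obstructions from Betti numbers.

We treat both problems, for all nilpotent groups, for maps and couplings that are compatible with a series. An \textbf{abelian series} in a simply connected nilpotent Lie group $G$ is a chain
\[
G=G_0\supset G_1\supset\dots\supset G_r=\{e\}
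\]
of closed connected normal subgroups with each $G_i/G_{i+1}$ abelian. Abelian series in $G$ and $H$ \textbf{match} if $\dim G_i=\dim H_i$ for all $i$. Distances are taken in left-invariant Riemannian metrics.

\begin{mthm}\label{t:QI}
Let $G$ and $H$ be simply connected nilpotent Lie groups with matching abelian series. Suppose that there is a quasi-isometry $f:G\to H$ such that
\begin{equation}\label{e:QI}
\sup_{g\in G,\ k\in G_i} d\big(f(gk),f(g)H_i\big)<\infty\qquad(0\le i\le r).
\end{equation}
Then there is an isomorphism $G\to H$ carrying each $G_i$ onto $H_i$.
\end{mthm}

In the measurable version the isomorphism lifts the derivative.

\begin{mthm}\label{t:ME}
For every $n$ there is $p=p(n)<\infty$ with the following property. Let $\Gamma,\Lambda$ be finitely generated torsion-free nilpotent groups with $n$-dimensional Mal'cev completions $G,H$. Fix matching abelian series such that $\Gamma_i=\Gamma\cap G_i$ is a lattice in $G_i$. Let $\alpha:\Gamma\times X\to\Lambda$ be the cocycle of an ergodic integrable coupling. Suppose that $\alpha$ is $L^p$-integrable and
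\begin{equation}\label{e:ME}
\sup_{\gamma\in\Gamma_i}\int_X d\big(\alpha(\gamma,x),H_i\big)^p\,dx<\infty\qquad(0\le i\le r).
\end{equation}
Then there is an isomorphism $\Theta:G\to H$ which carries each $G_i$ onto $H_i$ and induces $\Phi$ on the associated Carnot groups.
\end{mthm}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The lower central series match automatically, by Theorems \ref{t:Pansu} and \ref{t:Cantrell}. So $G\cong H$ if and only if some quasi-isometry satisfies \eqref{e:QI} for the lower central series. Likewise, among couplings satisfying \eqref{e:ME}, the question of \cite{DLT} has a positive answer for every pair of groups, with a bound depending only on the dimension.
\item For metabelian groups, in particular in class at most three, it suffices that the cosets of the commutator subgroup be respected.
\item The theorems do not come from showing that the given map is near a homomorphism. That is false: every area-preserving bi-Lipschitz diffeomorphism of the plane lifts to a quasi-isometry of the Heisenberg group that respects the center.
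\item Hypotheses \eqref{e:QI} and \eqref{e:ME} are real restrictions, and we have not been able to remove them. For instance, if $G$ is the Heisenberg group, the quasi-isometry $(g,t)\mapsto(g,t+d(e,g))$ of $G\times\bbR$ does not respect the commutator subgroup. The unrestricted conjecture is not proved here. The preprint \cite{Das} announces it as a consequence of the assertion that IME determines the Mal'cev completion. That assertion is incompatible with \cite{DLT}, and we do not use it.
\end{enumerate}
\end{remarks}

The idea of the proof is as follows. After smoothing, the map or cocycle becomes a stationary random linear map $\omega:\mf g\to\mf h$ of Lie algebras that solves the Maurer--Cartan equation $d\omega+\frac12[\omega,\omega]=0$. A constant solution is a homomorphism. Averaging pulled back forms, as Antonelli and Young do \cite{AY}, recovers the map on cohomology, but the average of $\omega$ is not a solution because the equation is quadratic.

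We average over one layer of the series at a time, starting at the bottom. At each stage the fluctuation lies in an ideal of class at most two, so the error is a single quadratic term. That term becomes linear if points are labelled by the midpoint between the fluctuating map and its average. This device is borrowed from the Cayley transform and from Poincar\'e's generating function in symplectic geometry \cite{Weinstein}. The midpoint map need not be injective, but differential forms can still be pushed forward along it. Doing so produces an exact correction to the average.

Section \ref{s:background} fixes notation and reduces both theorems to a statement about Maurer--Cartan forms. Section \ref{s:gauge} normalizes a form along a subgroup under which it is already invariant. Section \ref{s:average} contains the averaging argument and is the heart of the paper. Section \ref{s:proof} constructs $\Theta$.

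\section{Background and Notation}\label{s:background}

\subsection{Cocycles and their derivative}
Write $|\cdot|$ for the distance to the identity in a group and $\|\cdot\|$ for a norm on its Lie algebra. In a simply connected nilpotent group of class $s$,
\[
\|\log h\|\le C(1+|h|)^s,\qquad |h|\le C(1+\|\log h\|).
\]
A cocycle $\alpha$ is \textbf{$L^p$-integrable} if $|\alpha(\gamma,\cdot)|\in L^p(X)$ for every $\gamma$. We pass to right actions by setting $x\gamma=\gamma^{-1}\cdot x$ and $c(x,\gamma)=\alpha(\gamma^{-1},x)^{-1}$, so that
\[
c(x,\gamma\gamma')=c(x,\gamma)\,c(x\gamma,\gamma').
\]

Choose complements along the lower central series. This identifies $\mf g$, as a vector space, with its associated graded algebra, and through the exponential map with $G_\infty$. Let $\delta_t$ be the dilations and put $\scl_R=\delta_{1/R}\circ\log:G\to G_\infty$. We have $\det\delta_t=t^Q$, where $Q\le n^2$ is the degree of growth. The precise form of Theorem \ref{t:Cantrell} that we use is
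\begin{equation}\label{e:Cantrell}
\scl_R(\gamma_R)\to z\quad\Longrightarrow\quad \scl_R\big(c(\cdot,\gamma_R)\big)\to\Phi(z)\ \text{ in measure},
\end{equation}
where $R\to\infty$ through the integers and $\Phi$ is a graded isomorphism. See \cite{Cantrell} and the appendix of \cite{DLT}.

\subsection{Maurer--Cartan forms}
Let $G$ act ergodically on the right on a probability space, preserving the measure, and let $\E$ denote the integral. Let $\cA^p$ be the space of smooth vectors in $L^p$. An element $Y\in\mf g$ acts on it by $Yu(x)=\frac{d}{dt}\big|_{0}u(x\exp tY)$.

A \textbf{form} is an element of $\Lambda^*\mf g^*\otimes\cA^p$, possibly with values in a finite-dimensional vector space. We use the Chevalley--Eilenberg differential. On functions it is $du(Y)=Yu$, and on $1$-forms it is
\[
da(Y,Y')=Ya(Y')-Y'a(Y)-a([Y,Y']).
\]
Since $\mf g$ is unimodular, constant forms of degree $n-1$ are closed, and
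\begin{equation}\label{e:Stokes}
\E\,d\xi=0\qquad\text{for every form $\xi$ of degree $n-1$}.
\end{equation}
For a normal subgroup $B$, let $\E_B$ be the conditional expectation on the $B$-invariant functions. It commutes with the action of $G$, hence with $d$.

An $\mf h$-valued $1$-form $\omega$ is \textbf{Maurer--Cartan} if $d\omega+\frac12[\omega,\omega]=0$, that is,
\begin{equation}\label{e:MC}
Y\omega(Y')-Y'\omega(Y)-\omega([Y,Y'])+[\omega(Y),\omega(Y')]=0.
\end{equation}
Equivalently, pulling back by $\omega$ is a chain map on $\Lambda^*\mf h^*$. Fix volume elements on $\mf g$ and $\mf h$, and put
\[
J(\omega)=\E\det\omega,\qquad \omega_{ab}=\E\,\omega \bmod[\mf h,\mf h].
\]

\begin{defn}
Given matching abelian series, a Maurer--Cartan form $\omega$ is \textbf{admissible} if $\omega(\mf g_i)\subset\mf h_i$ for all $i$ and $J(\omega)\neq0$. Two admissible forms are \textbf{equivalent} if they have the same $J$ and the same $\omega_{ab}$.
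\end{defn}

Both main theorems will follow from the next one.

\begin{theorem}\label{t:MC}
There is $p_0=p_0(n)<\infty$ such that every admissible form with coefficients in $\cA^{p_0}$ is equivalent to a constant admissible form.
\end{theorem}

We deal with the exponent once and for all. Each function in the proof of Theorem \ref{t:MC} is built from the original coefficients by differentiation, by averaging, and by evaluating polynomials. The number of these operations and the degrees of the polynomials are bounded in terms of $n$. By H\"older's inequality we can therefore choose $p_0(n)$ so that all these functions, and all the products of them that we form, lie in $\cA^2$. We will not mention exponents again in \S\S\ref{s:gauge}--\ref{s:proof}.

\subsection{Two facts about closed forms}
Both facts are standard. The second is a form of the vanishing of reduced first cohomology for nilpotent groups \cite{Guichardet,Shalom}.

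\begin{lemma}\label{l:minors}
Let a vector group $V$ act on a probability space, preserving the measure but not necessarily ergodically. If $a_1,\dots,a_l$ are closed $1$-forms for this action, with coefficients in $\cA^{2l}$, then
\[
\E_V(a_1\wedge\dots\wedge a_l)=\E_Va_1\wedge\dots\wedge\E_Va_l.
\]
\end{lemma}

\begin{proof}
Let $U_w$ denote translation of the coefficients by $w\in V$. Since $a_1$ is closed,
\begin{equation}\label{e:homotopy}
U_wa_1-a_1=d\int_0^1U_{tw}\,a_1(w)\,dt .
\end{equation}
Average over $w$ in large cubes. By the mean ergodic theorem, $a_1-\E_Va_1$ is an $L^2$ limit of exact forms $du$. Now $du\wedge a_2\wedge\dots\wedge a_l$ is exact, so $\E_V$ annihilates it. Thus we may replace $a_1$ by $\E_Va_1$, and we conclude by induction on $l$.
\end{proof}

\begin{lemma}\label{l:H1}
For an ergodic action of $G$, let $a$ and $\kappa$ be closed forms of degrees $1$ and $\dim G-1$, with coefficients in $\cA^2$. If $\E a=0$, then $\E(a\wedge\kappa)=0$.
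\end{lemma}

\begin{proof}
By \eqref{e:Stokes} it suffices to show that $a$ is an $L^2$ limit of exact forms. Let $Z\neq0$ be central in $\mf g$. Formula \eqref{e:homotopy} holds for $w\in\bbR Z$. So, up to a limit of exact forms, we may replace $a$ by its conditional expectation $a'$ on the $\exp(\bbR Z)$-invariant functions. Then $Ya'(Z)=Za'(Y)=0$ for all $Y$. Hence $a'(Z)$ is constant, and so it is zero. Thus $a'$ is a closed form for $G/\exp(\bbR Z)$, and we conclude by induction on the dimension.
\end{proof}

\subsection{Smoothing}\label{ss:smooth}
Call a map $F:G\to H$ \textbf{filtered} if $F(gG_i)\subset F(g)H_i$ for all $g$ and $i$. We smooth such maps with the center of mass of Buser and Karcher \cite{BK}; compare \cite{KMX}.

For a compactly supported probability measure $\nu$ on $H$, the equation
\[
\int\log(h^{-1}y)\,d\nu(y)=0
\]
can be solved successively modulo the terms of the lower central series. It has a unique solution $h$, and $\log h$ is a polynomial in the moments of $\nu$. The degree of the polynomial and the orders of the moments are bounded in terms of $n$. This center of mass commutes with left translations and with homomorphisms.

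Fix a smooth probability density $\chi$ on $G$, supported in the open unit ball. For a locally bounded Borel map $F$, let $F^\sharp(g)$ be the center of mass of the image of $\chi(k)\,dk$ under $k\mapsto F(gk)$. Then:
\begin{itemize}
\item $F^\sharp$ is smooth, and $F\mapsto F^\sharp$ commutes with left translations of $G$ and of $H$.
\item If $F$ is filtered, so is $F^\sharp$. Indeed, modulo $H_i$ the values $F(gk)$ depend only on $gG_i$, because $G_i$ is normal.
\item Put $o(g)=\sup_{|k|\le1}|F(g)^{-1}F(gk)|$. The distance $d(F(g),F^\sharp(g))$ is at most $C(1+o(g))^{D}$, with $D=D(n)$. The same bound holds at $g$ for the pullback by $F^\sharp$ of the Maurer--Cartan form of $H$ and for each of its left-invariant derivatives, with $C$ depending on the order. To see this, normalize $F(g)=e$ and differentiate the moments by differentiating $\chi$.
\end{itemize}

\subsection{Reduction to admissible forms}

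\begin{proposition}\label{p:QI}
Under the hypotheses of Theorem \ref{t:QI}, some ergodic action of $G$ carries an admissible form whose coefficients lie in every $\cA^p$.
\end{proposition}

\begin{proof}
We may assume that $f$ is Borel. We first construct maps $f_i:G/G_i\to H/H_i$, each lifting the one before, with $f_i(gG_i)$ at bounded distance from $f(g)H_i$. Given $f_i$, compose $f$ with a continuous section of $G\to G/G_{i+1}$ and project to $H/H_{i+1}$. By \eqref{e:QI} the result has the required distance bound. Its projection to $H/H_i$ is at bounded distance from $f_i$. Multiplying it on the right by a bounded Borel function therefore makes it lift $f_i$. The last map $f_r$ is filtered and at bounded distance from $f$. Put $F=f_r^\sharp$.

For $y\in G$ let $F\cdot y$ be the map $g\mapsto F(y)^{-1}F(yg)$. By \S\ref{ss:smooth}, the closure $\mathcal X$ of $\{F\cdot y\}$ in the local $C^\infty$ topology is compact. The same formula defines a right action of $G$ on $\mathcal X$. The differential at the identity defines on $\mathcal X$ a Maurer--Cartan form $\omega$ with bounded derivatives of all orders, and $\omega(\mf g_i)\subset\mf h_i$.

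The map $F$ has a continuous quasi-inverse. A continuous self-map $\phi$ at bounded distance from the identity is properly homotopic to it, through $g\exp(t\log(g^{-1}\phi(g)))$. Hence $F$ has degree $\pm1$. If $E_R$ is the preimage of the ball $B_H(R)$, then
\[
\int_{E_R}\det\omega(F\cdot y)\,dy=\pm\vol B_H(R),\qquad \vol E_R\asymp\vol B_H(R).
\]
By polynomial growth, some sequence $E_{R_k}$ is right F\o lner. A weak limit of the averages over these sets is an invariant probability measure on $\mathcal X$ with $J(\omega)\neq0$. One of its ergodic components also has $J(\omega)\ne0$.
\end{proof}

\begin{proposition}\label{p:ME}
Under the hypotheses of Theorem \ref{t:ME}, with $p$ large enough in terms of $n$, some ergodic action of $G$ carries an admissible form $\omega$ with coefficients in $\cA^{p_0}$ such that $\omega_{ab}$ induces the first layer of $\Phi$.
\end{proposition}

\begin{proof}
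We regard $c$ as taking values in $H$. The exponent of integrability will be divided by a bounded factor a bounded number of times. We write $q$ for its current value, which we may assume exceeds $\max(p_0,Q)$ throughout.

\emph{Step 1: we may assume $c(x,\Gamma_i)\subset H_i$.} Suppose that this holds for the indices up to $i$. Modulo $H_{i+1}$, the restriction of $c$ to $\Gamma_{i+1}$ is an additive cocycle with values in the vector group $H_i/H_{i+1}$. By \eqref{e:ME} it is bounded in $L^q$. The associated affine isometric action on the uniformly convex space $L^q$ has a fixed point, so this cocycle is the coboundary of an $L^q$ function. Hence there is $u:X\to H_i$ with $|u|\in L^q$ such that $u(x)^{-1}c(x,\gamma)u(x\gamma)\in H_{i+1}$ for $\gamma\in\Gamma_{i+1}$. The new cocycle keeps the earlier inclusions. It also satisfies \eqref{e:Cantrell}, and \eqref{e:ME} with exponent $q$.

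\emph{Step 2: the form.} Choose a bounded Borel fundamental domain $\mathcal D$ for $\Gamma$ whose image in each $G/G_i$ is a fundamental domain for $\Gamma/\Gamma_i$. Define $\lfloor g\rfloor\in\Gamma$ by $g\in\lfloor g\rfloor\mathcal D$. The maps $F_x(g)=c(x,\lfloor g\rfloor)$ are filtered, and $F_x(\gamma g)=c(x,\gamma)F_{x\gamma}(g)$. Let
\[
\hat X=(X\times G)\big/\big((x,\gamma y)\sim(x\gamma,y)\big)
\]
be the induced space, on which $G$ acts ergodically by right translation. The formula
\[
\hat c\big((x,y),g\big)=F_x^\sharp(y)^{-1}F_x^\sharp(yg)
\]
defines a cocycle on $\hat X$. Its differential $\omega$ at $g=e$ is Maurer--Cartan, and $\omega(\mf g_i)\subset\mf h_i$. By \S\ref{ss:smooth} its coefficients lie in $\cA^q$, and $\sup_{|g|\le1}|\hat c(\cdot,g)|\in L^q$.

Modulo $[H,H]$, both $\gamma\mapsto\E\,c(\cdot,\gamma)$ and $\gamma\mapsto\E\,\hat c(\cdot,\gamma)$ are homomorphisms. Their difference is bounded, so they agree. The second is given by $\omega_{ab}$. The first is the first layer of $\Phi$, by \eqref{e:Cantrell} applied to the powers of $\gamma$ and uniform integrability.

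\emph{Step 3: $J(\omega)\neq0$.} For $\xi\in\hat X$ put $F_R=\scl_R\circ\,\hat c(\xi,\cdot)\circ\scl_R^{-1}$. By \eqref{e:Cantrell}, $F_R(z)\to\Phi(z)$ in measure for each $z$.

This convergence is uniform on compact sets. Indeed, the cocycle identity gives $\|\,|\hat c(\cdot,g)|\,\|_q\le C(1+|g|)$. A $2^j$-separated net in a ball of radius $O(R)$ has $O((R/2^j)^Q)$ pairs of neighbors. Chaining through such nets bounds the $L^q$ norm of the largest oscillation of $\hat c(\xi,\cdot)$ at distance $\epsilon R$ in this ball by
\[
C\sum_{1\le 2^j\le\epsilon R}2^j(R/2^j)^{Q/q}\le C'R\,\epsilon^{1-Q/q}.
\]
This gives the required equicontinuity in measure.

Take $\psi\in C_c(H_\infty)$ of integral one, and a bounded open set $\Omega$ containing $\Phi^{-1}(\operatorname{supp}\psi)$. Haar measure is Lebesgue measure in exponential coordinates, and $Q$ is the same for both groups. So the Jacobian of $F_R$ at $z$ is $\det\omega(\xi\cdot\scl_R^{-1}z)$. By the degree formula, with probability tending to one,
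\[
\int_\Omega\psi(F_R(z))\,\det\omega(\xi\cdot\scl_R^{-1}z)\,dz=\pm1 .
\]
Uniform convergence allows us to replace $\psi\circ F_R$ by $\psi\circ\Phi$, with an error tending to zero in measure. The mean ergodic theorem then shows that the left side tends to $J(\omega)\int\psi\circ\Phi$. Hence $J(\omega)\ne0$.
\end{proof}

\section{Behavior Along an Invariant Subgroup}\label{s:gauge}

Let $N$ be a term of the series of $G$, with Lie algebra $\mf n$, and let $\mf n'$ be the corresponding ideal of $\mf h$. A form is \textbf{$N$-invariant} if its coefficients are $N$-invariant functions. The main result of this section is the following.

\begin{proposition}\label{p:gauge}
Every $N$-invariant admissible form is equivalent to an $N$-invariant admissible form whose restriction to $\mf n$ is constant.
\end{proposition}

We use elementary gauge transformations. For a function $t$ and $Z\in\mf h$, put
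\[
\omega^{tZ}=e^{-t\ad Z}\omega+dt\otimes Z .
\]
This corresponds to multiplying the underlying map on the right by $\exp(tZ)$, so it is again Maurer--Cartan.

\begin{lemma}\label{l:gauge}
If $\omega$ is admissible, $Z\in\mf h_i$, and $t$ is $G_{i+1}$-invariant, then $\omega^{tZ}$ is admissible and equivalent to $\omega$.
\end{lemma}

\begin{proof}
Let $Y\in\mf g_k$. The term $(Yt)Z$ lies in $\mf h_k$ if $k\le i$ and vanishes if $k>i$. So the series is respected. The mean modulo $[\mf h,\mf h]$ is unchanged because $\E\,dt=0$.

Put $\omega_s=\omega^{stZ}$, so that $\partial_s\omega_s=dt\otimes Z+t[\omega_s,Z]$. Since $\ad Z$ has trace zero and $\iota_Z\vol_{\mf h}$ is closed,
\[
\partial_s\,\omega_s^*\vol_{\mf h}=dt\wedge\omega_s^*\iota_Z\vol_{\mf h}=d\big(t\,\omega_s^*\iota_Z\vol_{\mf h}\big).
\]
By \eqref{e:Stokes}, $J(\omega_s)$ does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gauge}]
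Let $\varphi=\omega|_{\mf n}$, a function with values in $M=\Hom(\mf n,\mf n')$. Since $\omega$ is $N$-invariant, \eqref{e:MC} gives
\begin{equation}\label{e:phi}
Y\varphi=\varphi\circ\ad Y-\ad\omega(Y)\circ\varphi\qquad(Y\in\mf g).
\end{equation}
By Engel's theorem there is a complete flag $M=M_0\supset M_1\supset\cdots$ such that the commuting actions of $\mf g$ and $\mf h$ both map $M_j$ into $M_{j+1}$. We make $\varphi$ constant modulo $M_j$ by induction on $j$.

Suppose that $\varphi\equiv\varphi_0+te\pmod{M_{j+1}}$, where $\varphi_0$ is constant, $e$ spans $M_j/M_{j+1}$, and $t$ is an $N$-invariant function. Reduce \eqref{e:phi} modulo $M_{j+1}$ and subtract its mean. This gives
\begin{equation}\label{e:t}
(Yt)\,e\equiv-\ad\big(\omega(Y)-\E\,\omega(Y)\big)\circ\varphi_0\pmod{M_{j+1}}.
\end{equation}
Let $S$ be the set of $Z\in\mf h$ with $\ad Z\circ\varphi_0\equiv e\pmod{M_{j+1}}$. If $S\cap\mf h_k$ is empty, \eqref{e:t} shows that $Yt=0$ for all $Y\in\mf g_k$.

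If $S$ is empty, then $t$ is constant by ergodicity, and there is nothing to do. Otherwise take the largest $i$ such that $S$ meets $\mf h_i$, and take $Z\in S\cap\mf h_i$. Then $t$ is $G_{i+1}$-invariant, so Lemma \ref{l:gauge} applies. The form $\omega^{tZ}$ is $N$-invariant, and its restriction to $\mf n$ is
\[
e^{-t\ad Z}\varphi\equiv\varphi_0+te-te=\varphi_0\pmod{M_{j+1}}.\qedhere
\]
\end{proof}

\section{Averaging Across an Abelian Layer}\label{s:average}

Let $N\subset B$ be consecutive terms of the series of $G$. Let $\mf n\subset\mf b$ be their Lie algebras, and let $\mf n'\subset\mf b'$ be the corresponding ideals of $\mf h$. In this section we prove the following.

\begin{proposition}\label{p:average}
Let $\omega$ be an $N$-invariant admissible form whose restriction $\varphi$ to $\mf n$ is constant. Then $\omega$ is equivalent to a $B$-invariant admissible form.
\end{proposition}

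Put $\mf q=\mf g/\mf n$ and $\mf v=\mf b/\mf n$, so that $\mf v$ is an abelian ideal of $\mf q$. Let $\cC$ be the complex of forms on $\mf q$ with $N$-invariant coefficients. It is the complex of forms for the ergodic action of $G/N$ on the factor of $N$-invariant sets. Let $\cC_0\subset\cC$ be the subcomplex with $B$-invariant coefficients.

Call a form in $\cC_0$ \textbf{horizontal} if its contraction with every element of $\mf v$ vanishes. Let $\theta$ be the tautological $\mf q$-valued $1$-form, which is Maurer--Cartan. We fix a basis of $\mf q$ that contains a basis of $\mf v$. An index $j$ always refers to the basis of $\mf v$.

\subsection{The fluctuation}
Write
\[
\bar\omega=\E_B\,\omega,\qquad a=\omega-\bar\omega .
\]
Let $\mf p$ be the centralizer of $\mf n'$ in $\mf b'$, and let $\mf z=\mf p\cap\mf n'$. These are ideals of $\mf h$. Since $\mf b'/\mf n'$ is abelian,
\[
[\mf b',\mf p]\subset\mf z,\qquad[\mf n',\mf p]=0.
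\]
In particular $\mf h/\mf n'$ acts on $\mf p$, and we write this action as a bracket.

\begin{lemma}\label{l:fluct}
The form $a$ belongs to $\cC^1\otimes\mf p$.
\end{lemma}

\begin{proof}
It vanishes on $\mf n$ because $\varphi$ is constant. For $W\in\mf b$, equation \eqref{e:MC} shows that $W\omega(Y)\in\mf b'$. So $\omega$ is $B$-invariant modulo $\mf b'$, and $a$ takes values in $\mf b'$.

Since $\det\varphi$ is a factor of $\det\omega$ and $J(\omega)\ne0$, the map $\varphi$ is onto $\mf n'$. By \eqref{e:phi}, $\ad\omega(Y)\circ\varphi$ is constant. Hence $a(Y)$ centralizes $\mf n'$.
\end{proof}

Put
\[
\eta=\bar\omega\bmod\mf n'\ \in\cC_0^1\otimes\mf h/\mf n',\qquad
\rho=\tfrac12\E_B[a,a]\ \in\cC_0^2\otimes\mf z .
\]
Substitute $\omega=\bar\omega+a$ in the Maurer--Cartan equation and apply $\E_B$. We obtain
\begin{align}
d\bar\omega+\tfrac12[\bar\omega,\bar\omega]&=-\rho,\label{e:mean}\\
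da+[\eta,a]+\tfrac12[a,a]&=\rho.\label{e:fluct}
\end{align}
Our goal is to find a solution $b$ of \eqref{e:fluct} in $\cC_0^1\otimes\mf p$. Then $\bar\omega+b$ will be a $B$-invariant Maurer--Cartan form.

Modulo $\mf z$, the restriction of $a$ to $\mf v$ is closed, by \eqref{e:fluct}, and $\E_Ba=0$. The bracket on $\mf p$ factors through $\mf p/\mf z$. So Lemma \ref{l:minors} gives
\begin{equation}\label{e:rho}
\rho(W,W')=0\qquad(W,W'\in\mf v).
\end{equation}

\begin{lemma}\label{l:L}
The $B$-invariant linear map $L=\eta|_{\mf v}:\mf v\to\mf b'/\mf n'$ has constant non-zero determinant. The form $v=L^{-1}(a\bmod\mf n')\in\cC^1\otimes\mf v$ satisfies
\[
dv+[\theta,v]=0,\qquad\E_Bv=0.
\]
\end{lemma}

\begin{proof}
By \eqref{e:mean}, $\eta$ is Maurer--Cartan. Evaluating its equation on $Y\in\mf q$ and an element of $\mf v$ gives
\begin{equation}\label{e:L}
YL=L\circ\ad Y-\ad\eta(Y)\circ L .
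\end{equation}
Both adjoint actions have trace zero, so $Y\det L=0$. By ergodicity $\det L$ is constant.

The map $\omega$ is block triangular with respect to $\mf n\subset\mf b\subset\mf g$. Let $\omega_{\rm top}:\mf g/\mf b\to\mf h/\mf b'$ be its top block, which is $B$-invariant. Its middle block is a closed form along $\mf v$ with conditional mean $L$. By Lemma \ref{l:minors},
\begin{equation}\label{e:det}
\E_B\det\omega=\det\omega_{\rm top}\cdot\det L\cdot\det\varphi .
\end{equation}
Since $J(\omega)\neq0$, we get $\det L\ne0$. In particular the entries of $L^{-1}$ are polynomials in those of $L$.

Modulo $\mf n'$, equation \eqref{e:fluct} reads $da+[\eta,a]=0$. Together with \eqref{e:L} this gives the equation for $v$. Finally $\E_Bv=0$ because $L$ is $B$-invariant.
\end{proof}

\subsection{The midpoint}
Since $\mf v$ is abelian, Lemma \ref{l:L} shows that $\theta+\frac12v$ is a $\mf q$-valued Maurer--Cartan form. Let
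\[
m:\cC_0\to\cC
\]
be the algebra homomorphism that fixes functions and sends $\theta$ to $\theta+\frac12v$. It fixes horizontal forms.

The map $m$ commutes with $d$. On the components of $\theta$, this is the Maurer--Cartan equation for $\theta+\frac12v$. On a $B$-invariant function $u$, it holds because $du$ is horizontal.

We have $m\eta=\eta+\frac12Lv=\eta+\frac12(a\bmod\mf n')$. So \eqref{e:fluct} becomes
\begin{equation}\label{e:linear}
da+[m\eta,a]=\rho .
\end{equation}
The quadratic term has been absorbed in the coefficient $m\eta$. We now push this equation forward.

Let $l=\dim\mf q$. For $\xi\in\cC^k$ define $T\xi\in\cC_0^k$ by requiring that
\begin{equation}\label{e:T}
T\xi\wedge\gamma=\E_B(\xi\wedge m\gamma)
\end{equation}
for every constant form $\gamma$ of degree $l-k$. Both sides are linear over the $B$-invariant functions, so \eqref{e:T} holds for all $\gamma\in\cC_0^{l-k}$.

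\begin{lemma}\label{l:T}
The operator $T$ has the following properties.
\begin{enumerate}
\item $T(m\gamma\wedge\xi)=\gamma\wedge T\xi$ for $\gamma\in\cC_0$ and $\xi\in\cC$.
\item $Td=dT$.
\item $T1=1$. Hence $Tm\gamma=\gamma$ for $\gamma\in\cC_0$.
\item If $\xi\in\cC^1$ restricts to a closed form on $\mf v$ and $\E_B\xi=0$, then $T\xi$ is horizontal.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) follows from \eqref{e:T}, because $m$ is multiplicative.

For (2), let $\xi\in\cC^k$, and let $\gamma\in\cC_0^{l-k-1}$ have bounded coefficients with bounded derivatives. Using \eqref{e:Stokes} twice, and $dm=md$, we get
\begin{align*}
\E(Td\xi\wedge\gamma)&=\E(d\xi\wedge m\gamma)=(-1)^{k+1}\E(\xi\wedge m\,d\gamma)\\
&=(-1)^{k+1}\E(T\xi\wedge d\gamma)=\E(dT\xi\wedge\gamma).
\end{align*}
Such $\gamma$ are dense among the square integrable $B$-invariant forms, so $Td\xi=dT\xi$.

For (3) and (4), let $\sigma$ be the horizontal volume form, that is, the pullback of a volume element of $\mf q/\mf v$. Then $m\sigma=\sigma$, and the product of a form with $\sigma$ depends only on the restriction of that form to $\mf v$. On $\mf v$ the forms $m\theta^j=\theta^j+\frac12v^j$ are closed and have conditional mean $\theta^j$.

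Take $\gamma=\sigma\wedge\bigwedge_j\theta^j$ and $\xi=1$ in \eqref{e:T}. Lemma \ref{l:minors} gives (3). Next take $\gamma=\sigma\wedge\bigwedge_{j\ne j_0}\theta^j$ and $\xi$ as in (4). The same lemma shows that the right side of \eqref{e:T} vanishes. So $T\xi$ vanishes on the basis vector of index $j_0$, which proves (4).
\end{proof}

\subsection{Proof of Proposition \ref{p:average}}
Put $a'=Ta\in\cC_0^1\otimes\mf p$ and $v'=Tv\in\cC_0^1\otimes\mf v$. Then $Lv'=a'\bmod\mf n'$. By Lemma \ref{l:T}(4), $v'$ is horizontal. Hence $a'$ is horizontal modulo $\mf z$.

Since $\mf v$ is abelian, the equation for $v$ can be written $dv+[m\theta,v]=0$. Applying $T$ gives $dv'+[\theta,v']=0$. So, exactly as before, the substitution $\theta\mapsto\theta+\frac12v'$ defines an algebra homomorphism
\[
m':\cC_0\to\cC_0
\]
that commutes with $d$ and fixes horizontal forms.

Applying $T$ to \eqref{e:linear} gives
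\begin{equation}\label{e:pushed}
da'+[\eta,a']=T\rho .
\end{equation}
We compute the right side. By \eqref{e:rho} we can write $\rho=\rho_0+\sum_j\theta^j\wedge\rho_j$, with $\rho_0$ and the $\rho_j$ horizontal. Therefore $\rho=m\rho-\frac12\sum_jv^j\wedge m\rho_j$. By Lemma \ref{l:T},
\[
T\rho=\rho-\tfrac12\sum_jv'^{\,j}\wedge\rho_j .
\]
The last sum is horizontal, while $m'\rho=\rho+\frac12\sum_jv'^{\,j}\wedge\rho_j$. It follows that
\[
m'T\rho=\rho .
\]

Now set $b=m'a'$. Since $a'$ is horizontal modulo $\mf z$, we have $b\equiv a'\pmod{\mf z}$. Hence
\[
m'\eta=\eta+\tfrac12Lv'=\eta+\tfrac12(b\bmod\mf n').
\]
Applying $m'$ to \eqref{e:pushed} therefore gives
\[
db+[\eta,b]+\tfrac12[b,b]=\rho .
\]
Adding this to \eqref{e:mean}, we see that $\omega'=\bar\omega+b$ is Maurer--Cartan. It is $B$-invariant.

It remains to check that $\omega'$ is admissible and equivalent to $\omega$. The form $b$ vanishes on $\mf n$ and takes values in $\mf b'$, so $\omega'(\mf g_i)\subset\mf h_i$ for every $i$. Moreover $b(\mf b)\subset\mf z\subset\mf n'$. So the diagonal blocks of $\omega'$ are $\varphi$, $L$ and $\omega_{\rm top}$. By \eqref{e:det}, $J(\omega')=J(\omega)$.

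Finally let $\ell\in\mf h^*$ vanish on $[\mf h,\mf h]$. By \eqref{e:fluct} the form $\ell a$ is closed, and $\E_B\ell a=0$. So $T\ell a$ is horizontal, and $\ell b=m'T\ell a=T\ell a$. Every constant form $\gamma$ of degree $l-1$ on $\mf q$ is closed, hence so is $m\gamma$. By Lemma \ref{l:H1}, applied to $G/N$,
\[
\E(\ell b\wedge\gamma)=\E(\ell a\wedge m\gamma)=0 .
\]
Thus $\E\,\ell b=0$, and $\omega'_{ab}=\omega_{ab}$. \qed

\section{Construction of $\Theta$ and Proof of the Main Theorems}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:MC}]
Every form is $G_r$-invariant, since $G_r$ is trivial. Given a $G_{i+1}$-invariant admissible form, apply Proposition \ref{p:gauge} with $N=G_{i+1}$, and then Proposition \ref{p:average} with $B=G_i$. The result is an equivalent $G_i$-invariant admissible form.

After discarding repeated terms of the series, there are at most $n$ such steps. Each consists of at most $n^2$ gauge transformations and one averaging, as required for the choice of $p_0(n)$. We end with a $G$-invariant form, which is constant by ergodicity.
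\end{proof}

For a constant form, equation \eqref{e:MC} says that the form is a homomorphism of Lie algebras, and $J$ is its determinant. A constant admissible form is therefore an isomorphism $\mf g\to\mf h$ carrying each $\mf g_i$ onto $\mf h_i$. Let $\Theta:G\to H$ be the corresponding isomorphism of groups.

\begin{proof}[Proof of Theorem \ref{t:QI}]
Apply Theorem \ref{t:MC} to the form given by Proposition \ref{p:QI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ME}]
Apply Theorem \ref{t:MC} to the form $\omega$ given by Proposition \ref{p:ME}. On the abelianization, the resulting isomorphism $\Theta$ induces the same map as $\omega_{ab}$, which is the first layer of $\Phi$. A Carnot algebra is generated by its first layer. So the graded isomorphism induced by $\Theta$ is $\Phi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AY} G. Antonelli and R. Young, \emph{Ergodic maps and the cohomology of nilpotent Lie groups}, arXiv:2405.18598.
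\bibitem{Austin} T. Austin, \emph{Integrable measure equivalence for groups of polynomial growth}, with an appendix by L. Bowen, Groups Geom. Dyn. 10 (2016), 117--154.
\bibitem{BK} P. Buser and H. Karcher, \emph{Gromov's almost flat manifolds}, Ast\'erisque 81 (1981).
\bibitem{Cantrell} M. Cantrell, \emph{Differentiability of integrable measurable cocycles between nilpotent groups}, arXiv:1509.08966.
\bibitem{Cornulier} Y. Cornulier, \emph{On the quasi-isometric classification of locally compact groups}, in New directions in locally compact groups, London Math. Soc. Lecture Note Ser. 447, 2018.
\bibitem{Das} K. Das, \emph{Integrable measure equivalence and Gromov's conjecture on nilpotent groups}, arXiv:2611.12009.
\bibitem{DLT} T. Delabie, C. Llosa Isenrich and R. Tessera, \emph{$L^p$ measure equivalence of nilpotent groups}, arXiv:2505.17865.
\bibitem{GK} T. Gotfredsen and D. Kyed, \emph{Cohomological induction and uniform measure equivalence}, arXiv:1904.03862.
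\bibitem{Guichardet} A. Guichardet, \emph{Sur la cohomologie des groupes topologiques II}, Bull. Sci. Math. 96 (1972), 305--332.
\bibitem{KMX} B. Kleiner, S. M\"uller and X. Xie, \emph{Pansu pullback and rigidity of mappings between Carnot groups}, arXiv:2004.09271.
\bibitem{LPT} C. Llosa Isenrich, G. Pallier and R. Tessera, \emph{Cone-equivalent nilpotent groups with different Dehn functions}, Proc. Lond. Math. Soc. 126 (2023).
\bibitem{LNP} A. L\'opez Neumann and J. Paucar, \emph{Quantitative polynomial cohomology and applications to $L^p$-measure equivalence}, arXiv:2512.18463.
\bibitem{Pansu83} P. Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983), 415--445.
\bibitem{Pansu89} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.
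\bibitem{Sauer} R. Sauer, \emph{Homological invariants and quasi-isometry}, Geom. Funct. Anal. 16 (2006), 476--515.
\bibitem{Shalom} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004), 119--185.
\bibitem{Weinstein} A. Weinstein, \emph{The invariance of Poincar\'e's generating function for canonical transformations}, Invent. Math. 16 (1972), 202--213.
\end{thebibliography}

\end{document}
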